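\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={16.5cm,22.5cm}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[1]{\medskip\noindent\textsc{#1.}}

\begin{document}

\title{Strong unimodality for free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; secondary 30C45, 30C80, 60E05}

\begin{abstract}
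A probability measure is freely strongly unimodal if its free convolution with every unimodal measure is unimodal. We prove that on the real line, and on the half-line in logarithmic scale, only point masses have this property. On the unit circle, the law of the free unitary Brownian motion at time $t$ has it if and only if $t\ge4$. This answers two questions of Hasebe and Ueda. We also solve two problems of Hasebe, Ueda and Wang on log-unimodality. The proof on the circle uses a second-order test for holomorphic level sets similar to one due to Efraimidis and Gumenyuk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The classical convolution of two unimodal distributions need not be unimodal. In 1956, Ibragimov~\cite{Ibr} identified the factors for which this never happens.

\smallskip
\noindent\textit{Let $\lambda$ be a probability measure on $\R$ other than a point mass. Then $\lambda*\nu$ is unimodal for every unimodal $\nu$ if and only if $\lambda$ has a log-concave density.}
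\smallskip

Such measures are called strongly unimodal. Some classical results on unimodality have exact counterparts for the free convolution $\boxplus$; for instance, freely selfdecomposable laws are unimodal~\cite{HT}. The free version of Ibragimov's problem was raised by Hasebe and Ueda~\cite[Section~3]{HU18}. They showed that no non-degenerate measure of finite variance is freely strongly unimodal, and asked whether any non-degenerate measure is.

The same question makes sense for the free multiplicative convolution $\boxtimes$. On the unit circle $\T$, Hasebe and Ueda~\cite[Theorem~1.1]{HU21} proved that the law $\lambda_t$ of the free unitary Brownian motion is not freely strongly unimodal for small $t$, and left open whether this is so for all $t>0$. On $\R_+:=(0,\infty)$, where unimodality is understood in logarithmic scale, Hasebe, Ueda and Wang~\cite{HUW} proved the corresponding negative result for the law $\sigma_t$ of the free positive Brownian motion, again for small~$t$.

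In this paper we answer both questions. On $\R$ and on $\R_+$ the only freely strongly unimodal measures are the point masses; no moment assumption is needed. The circle behaves differently:
$$
\lambda_t\ \text{is freely strongly unimodal}\quad\Longleftrightarrow\quad t\ge4 .
$$
The threshold is the time at which the support of $\lambda_t$ becomes the whole circle~\cite{Biane}. Moreover, high convolution powers of any non-degenerate measure on $\T$ are freely strongly unimodal, and the mean of a non-degenerate freely strongly unimodal measure has modulus at most $\sqrt2-1$, which is sharp.

The method comes from geometric function theory. Solynin~\cite{Sol} proved that, for a holomorphic self-map $f$ of the unit disk $\D$, the set
$$
\mathcal D(f):=\{z\in\D\colon |f(z)|>|z|\}
$$
is hyperbolically convex. Efraimidis and Gumenyuk~\cite{EG} extended this theorem by a short argument. They restrict the defining function to a geodesic tangent to the level set, control its second derivative by Schwarz--Pick estimates, and then pass from this local information to the global shape. Densities of free convolutions are encoded by level sets of the same kind, and unimodality is a convexity property of these sets in which geodesics are replaced by concentric circles or by horizontal lines. On $\T$ we apply a scheme like that of~\cite{EG} to tangent circles. On $\R$ we prepare a horizontal tangency, and the Schwarz--Pick Lemma shows that every non-degenerate $\lambda$ tilts it in the wrong direction.

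Second-order tests also settle two problems from~\cite{HUW}. The free convolution of two multiplicatively symmetric log-unimodal measures need not be log-unimodal (Example~\ref{EX_sym}). The measures $\sigma_t\boxtimes\nu$ are eventually log-unimodal for every $\nu$ supported on $[\alpha,\beta]$ exactly when $\beta/\alpha<7+4\sqrt3$ (Proposition~\ref{PR_eventual}).

Section~\ref{S_prelim} collects the transforms we need and three lemmas. Section~\ref{S_circle} treats the circle, and Section~\ref{S_line} the line and the half-line. Section~\ref{S_further} lists what remains open.

\section{Preliminaries and auxiliary results}\label{S_prelim}
All measures are Borel probability measures. A measure is \textsl{non-degenerate} if it is not a point mass. We write $\HH$ for the upper half-plane.

\begin{definition}
A measure on $\R$ is \textsl{unimodal} if it equals $c\delta_m+p(x)\,dx$, where $c\ge0$ and $p$ is non-decreasing to the left of $m$ and non-increasing to the right of $m$. A measure on $\T$ is \textsl{unimodal} if it has this form after $\T$ is cut open at a suitable point. A measure $\nu$ on $\R_+$ is \textsl{log-unimodal} if its image $\tilde\nu$ under $-\log$ is unimodal. In each setting, $\lambda$ is \textsl{freely strongly unimodal} if its free convolution with every (log-)unimodal measure is (log-)unimodal.
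\end{definition}

We use the same word for functions. A continuous function $p$ on $\T$ is unimodal if and only if all the sets $\{p<c\}$ are connected.

For a measure $\mu$ on $\T$ put
$$
P_\mu(z):=\int_\T\frac{1+\xi z}{1-\xi z}\,d\mu(\xi),\qquad \eta_\mu:=\frac{P_\mu-1}{P_\mu+1}.
$$
If the mean $\eta_\mu'(0)$ is not zero, let $\Sigma_\mu(z):=\eta_\mu^{-1}(z)/z$ near the origin. For $\lambda$ and $\mu$ with non-zero means, $\Sigma_{\lambda\boxtimes\mu}=\Sigma_\lambda\Sigma_\mu$, and by~\cite{BB} there are holomorphic self-maps $\omega_1,\omega_2$ of $\D$ fixing $0$ such that
\begin{equation}\label{EQ_sub}
\eta_{\lambda\boxtimes\mu}(z)=\eta_\mu(\omega_1(z))=\eta_\lambda(\omega_2(z))=\omega_1(z)\omega_2(z)/z.
\end{equation}
If both means vanish, or if one factor is the Haar measure, then $\lambda\boxtimes\mu$ is the Haar measure. A measure $\mu$ other than the Haar measure is unimodal if and only if $P_\mu$ is univalent and $P_\mu(\D)$ meets every vertical line in a connected set; see~\cite[Theorem~7.16, Remark~7.17]{FHS}.

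The measure $\lambda_t$ is defined by $\Sigma_{\lambda_t}(z)=\exp\big(\frac t2\frac{1+z}{1-z}\big)$. The following lemma is a form of the criterion in~\cite[Section~4]{HU21}.

\begin{lemma}\label{LM_circles}
Let $\mu$ be a measure on $\T$ other than the Haar measure, and let $f:=\exp(-tP_\mu/2)$. Then $\lambda_t\boxtimes\mu$ is unimodal if and only if, for every $r\in(0,1)$, the set
\begin{equation}\label{EQ_Ar}
A_r:=\{\theta\colon re^{i\theta}\in\mathcal D(f)\}=\Big\{\theta\colon \Re P_\mu(re^{i\theta})<\frac2t\log\frac1r\Big\}
\end{equation}
is connected in $\R/2\pi\mathbb Z$.
\end{lemma}
\begin{proof}
Let $v(\theta):=\sup\{r\in(0,1)\colon re^{i\theta}\in\mathcal D(f)\}$. By a theorem of Zhong~\cite{Zhong}, see also \cite[Section~2.3]{HU21}, $v$ is continuous, and $\lambda_t\boxtimes\mu$ has a density which is the composition of $-(\pi t)^{-1}\log v$ with a homeomorphism of the circle. The Schwarz--Pick Lemma gives
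$$
\big|\partial_r\log\Re P_\mu(re^{i\theta})\big|\le\frac2{1-r^2}<\frac1{r\log(1/r)} .
$$
Hence $\Re P_\mu(re^{i\theta})/\log(1/r)$ increases with $r$, and $A_r=\{v>r\}$. Thus the sets $A_r$ correspond to the sublevel sets of the density.
\end{proof}

We write the Poisson kernel as
\begin{equation}\label{EQ_K}
K(s)=\frac1{a-b\cos s},\qquad a:=\frac{1+r^2}{1-r^2},\quad b:=\frac{2r}{1-r^2},\quad a^2-b^2=1 .
\end{equation}
The next lemma contains the second-order estimate along tangent circles and the passage to a global statement. We derive the estimate from the Herglotz representation, which here is quicker than the Schur parameters used in~\cite{EG}.

\begin{lemma}\label{LM_arc}
Let $\mu$ be any measure on $\T$, let $0<r<1$, and put $U(\theta):=\Re P_\mu(re^{i\theta})$. Then
\begin{equation}\label{EQ_second}
U''\ge a-(2a^2-1)\,U .
\end{equation}
If $c<a/(2a^2-1)$, then the set $\{U<c\}$ is connected.
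\end{lemma}
\begin{proof}
We have $b\cos s=a-1/K$ and $b^2K^2\sin^2s=2aK-K^2-1$. Therefore
$$
K''=-2K^3+3aK^2-K=a-(2a^2-1)K+(2K+a)\,b^2K^2\sin^2s .
$$
Since $U$ is an average of translates of $K$, this proves~\eqref{EQ_second}. In particular, $U$ has no local maximum with value $c$.

Take two points of $\{U<c\}$. After a rotation they are $\pm\phi$ with $0<\phi\le\pi/2$. By the convexity of $x\mapsto1/x$, for every $s$,
$$
\frac{K(s+\phi)+K(s-\phi)}2\ge\frac1{a-b\cos s\cos\phi}\ge\frac1{a+b\cos\phi}.
$$
Averaging in $s$, we see that $U_0(\theta):=1/(a+b\cos\theta)$ is less than $c$ at $\pm\phi$, and hence on $[-\phi,\phi]$. For $0\le\kappa\le1$, the function $U_\kappa:=(1-\kappa)U_0+\kappa U$ comes from the measure $(1-\kappa)\delta_{-1}+\kappa\mu$, and $U_\kappa(\pm\phi)<c$. By the first part of the proof, its maximum over $[-\phi,\phi]$ cannot equal $c$. This maximum is continuous in $\kappa$ and is less than $c$ for $\kappa=0$. Hence $U=U_1<c$ on $[-\phi,\phi]$.
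\end{proof}

For a measure $\tau$ on $\R$ we use two transforms,
$$
G_\tau(z):=\int\frac{d\tau(s)}{s-z}\quad(z\in\HH),\qquad
G^*_\tau(z):=\frac12\int\coth\frac{s-z}2\,d\tau(s)\quad(0<\Im z<2\pi).
$$
If either of them extends holomorphically across a real interval, then $\tau$ has a continuous density there, equal to $1/\pi$ times the imaginary part of the extension.

Let $F_\tau:=-1/G_\tau$. We recall the following facts from~\cite[Section~5]{BV}. For every $A>0$ there is $B>0$ such that $F_\tau$ has a right inverse $\zeta+\varphi_\tau(\zeta)$ in the truncated cone $\{|\Re\zeta|<A\Im\zeta,\ |\zeta|>B\}$, with $\varphi_\tau(\zeta)=o(\zeta)$ as $\zeta\to\infty$. Moreover, $\varphi_{\lambda\boxplus\nu}=\varphi_\lambda+\varphi_\nu$ in a common truncated cone. If $\tau$ is non-degenerate, then $\Im F_\tau(z)>\Im z$, and so $\Im\varphi_\tau<0$.

For a measure $\lambda$ on $\R_+$ we write $G^*_\lambda:=G^*_{\tilde\lambda}$. The function
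$$
w(x):=G_\lambda^*(x+i\pi)=\frac12\int T\,d\tilde\lambda(s),\qquad T:=\tanh\frac{s-x}2,
$$
is a real-analytic diffeomorphism of $\R$ onto $(-\frac12,\frac12)$. Define $R_\lambda$ on this interval by
$$
R_\lambda(w(x)):=\log\frac{1-2w(x)}{1+2w(x)}-x .
$$
Then $R_\lambda(w)=-\log S_\lambda(w-\frac12)$, where $S_\lambda$ is the $S$-transform. The identity $S_{\lambda\boxtimes\nu}=S_\lambda S_\nu$ on $(-1,0)$, see~\cite[Section~6]{BV}, becomes
\begin{equation}\label{EQ_strip}
G^*_{\lambda\boxtimes\nu}\big(\omega-R_\lambda(G_\nu^*(\omega))\big)=G^*_\nu(\omega),\qquad\Im\omega=\pi .
\end{equation}
If $\lambda$ is non-degenerate, then by the Cauchy--Schwarz inequality
\begin{equation}\label{EQ_Rprime}
R_\lambda'(w(x))=\frac4{1-\int T^2\,d\tilde\lambda}-\frac4{1-\big(\int T\,d\tilde\lambda\big)^2}>0 .
\end{equation}

Our last lemma describes how a flat piece of a density tilts under a small perturbation. Let
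$$
x_1:=\tfrac12,\qquad x_2:=2,\qquad x_3:=3,
$$
let $B_j$ be the disk of radius $\rho\le1/4$ about $x_j$, and let $B:=B_1\cup B_2\cup B_3$.

\begin{lemma}\label{LM_tilt}
Let $\tau_n$ be measures on $\R$, and let $\mathcal G_n$ be either $G_{\tau_n}$ or $G^*_{\tau_n}$. Let $g_n,r_n$ be holomorphic in $B$, and let $a_n,b_n\in\R$, $c_n>0$ and $h>0$. Suppose that
\begin{enumerate}
\item[(a)] $\mathcal G_n(\omega-r_n(\omega)+a_n)=b_n+c_ng_n(\omega)$ whenever $\omega\in B$ and $\Im\omega>\Im r_n(\omega)$;
\item[(b)] $g_n\to g$ and $r_n\to0$ uniformly in $B$, while $\Im g_n$ equals $\pi(1+h)$ on $B_1\cap\R$ and equals $\pi$ on $(B_2\cup B_3)\cap\R$;
\item[(c)] $\Im r_n(x_j)>0$ for $j=1,2,3$, the numbers $g'(x_2)$ and $g'(x_3)$ are negative, and
$$
\limsup_{n\to\infty}\frac{\Im r_n(x_3)}{\Im r_n(x_2)}<\frac{g'(x_2)}{g'(x_3)} .
$$
\end{enumerate}
Then $\tau_n$ is not unimodal for large $n$.
\end{lemma}
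\begin{proof}
Put $H_n(\omega):=\omega-r_n(\omega)+a_n$. Since $H_n'\to1$ locally uniformly, for large $n$ there are numbers $y_{n,j}=(1+o(1))\Im r_n(x_j)$ such that $\xi_{n,j}:=H_n(x_j+iy_{n,j})$ is real. We have $\xi_{n,j}=x_j+a_n+o(1)$, so $\xi_{n,1}<\xi_{n,2}<\xi_{n,3}$.

By (a), the function $b_n+c_n\,g_n\circ H_n^{-1}$ extends $\mathcal G_n$ across a neighbourhood of $\xi_{n,j}$. Hence $\tau_n$ has a continuous density there. Its value $p_{n,j}$ at $\xi_{n,j}$ satisfies
$$
\frac{\pi p_{n,j}}{c_n}=\Im g_n(x_j+iy_{n,j})=\Im g(x_j)+y_{n,j}\big(g'(x_j)+o(1)\big).
$$
For large $n$, condition (b) gives $p_{n,1}>p_{n,2}$, and condition (c) gives $p_{n,2}<p_{n,3}$. This excludes unimodality.
\end{proof}

\section{Convolutions on the unit circle}\label{S_circle}
The positive part of our result on $\T$ needs less than the unimodality of the second factor.

\begin{theorem}\label{TH_circle}
If $t\ge4$, then $\lambda_t\boxtimes\mu$ is unimodal for every measure $\mu$ on $\T$ such that $P_\mu$ is univalent. The measure $\lambda_t$ is freely strongly unimodal if and only if $t\ge4$.
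\end{theorem}

We first show that the bound on $t$ cannot be lowered.

\begin{example}\label{EX_small}
Let $0<t<4$. The function $\beta(\theta):=1/t-1/(4\sin^2(\theta/2))$ increases strictly on $(0,\pi]$, and $\beta(\pi)>0$. Choose $0<\theta_1<\theta_2<\pi$ with $\beta(\theta_1)>0$. Let $J$ be an arc centred at $e^{-i\theta_1}$ whose closure contains none of the points $\pm1$, $e^{-i\theta_2}$. Let $\nu$ be the uniform distribution on $\T\setminus J$, and let $d$ be its density there with respect to the Haar measure. The measure
$$
\mu_\eps:=(1-\eps)\delta_1+\eps\nu
$$
is unimodal. Fix $y>0$ with $2y\beta(\theta_2)<d<2y\beta(\pi)$ and put $r:=e^{-\eps y}$. As $\eps\to0$,
$$
\frac1\eps\Big(\frac2t\log\frac1r-\Re P_{\mu_\eps}(re^{i\theta})\Big)\longrightarrow
\begin{cases}
-\infty,&\theta=0,\\
2y\beta(\theta_1)>0,&\theta=\theta_1,\\
2y\beta(\theta_2)-d<0,&\theta=\theta_2,\\
2y\beta(\pi)-d>0,&\theta=\pi .
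\end{cases}
$$
For small $\eps$, the set $A_r$ therefore contains $\theta_1$ and $\pi$ but neither $0$ nor $\theta_2$. By Lemma~\ref{LM_circles}, $\lambda_t\boxtimes\mu_\eps$ is not unimodal.
\end{example}

\begin{proof}[Proof of Theorem~\ref{TH_circle}]
A unimodal measure is either the Haar measure or has univalent $P_\mu$. In view of Example~\ref{EX_small}, it remains to prove the first assertion. Let $t\ge4$ and let $P_\mu$ be univalent. We check that all the sets~\eqref{EQ_Ar} are connected.

\Step{Small circles} Let $r\le2-\sqrt3$. This number is the radius of convexity of univalent functions~\cite[Theorem~2.13]{Duren}. Hence $P_\mu$ maps the circle $|z|=r$ homeomorphically onto a convex curve. Such a curve meets an open half-plane in a connected set.

\Step{Large circles} Let $r\ge2-\sqrt3$ and put $x:=2\log(1/r)$. Then $0<x\le x_*:=2\log(2+\sqrt3)$. In the notation~\eqref{EQ_K} we have $a=\coth(x/2)$, and so
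$$
\frac a{2a^2-1}=\frac{\sinh x}{\cosh x+3}.
$$
The level in~\eqref{EQ_Ar} is $x/t\le x/4$. By Lemma~\ref{LM_arc}, it suffices to show that
$$
\Psi(x):=\frac{4\sinh x}{\cosh x+3}-x>0,\qquad0<x\le x_* .
$$
We have $\Psi(0)=0$ and
$$
\Psi'(x)=\frac{(\cosh x-1)(5-\cosh x)}{(\cosh x+3)^2},
$$
so $\Psi$ first increases and then decreases. Since $\cosh x_*=7$,
$$
\Psi(x_*)=\tfrac85\sqrt3-2\log(2+\sqrt3)>2.77-2.64>0 .
$$
Thus $\Psi>0$ on $(0,x_*]$.
\end{proof}

We now turn to general measures. The constant $\sqrt2-1$ below is the radius of Goodman and Saff~\cite{GS}, and our test functions in part (b) are modelled on their example.

\begin{proposition}\label{PR_general}
Let $\lambda$ be a non-degenerate measure on $\T$ with mean $m$.
\begin{enumerate}
\item[(a)] The powers $\lambda^{\boxtimes n}$ are freely strongly unimodal for all large $n$.
\item[(b)] If $\lambda$ is freely strongly unimodal, then $|m|\le\sqrt2-1$. This bound is attained.
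\end{enumerate}
\end{proposition}
\begin{proof}
If $m=0$, then $\lambda^{\boxtimes n}$ is the Haar measure for $n\ge2$. So we may assume that $0<|m|<1$.

\Step{Proof of (a)} Let $P_\mu$ be univalent and let $P_n:=P_{\lambda^{\boxtimes n}\boxtimes\mu}$. The multiplicativity of $\Sigma$ gives, near the origin,
$$
P_n(T_n(\zeta))=P_\mu(m^n\zeta),\qquad T_n(\zeta):=\zeta\,\big[m\Sigma_\lambda\big(\eta_\mu(m^n\zeta)\big)\big]^n .
$$
Since $m\Sigma_\lambda(0)=1$ and $|\eta_\mu(z)|\le|z|$, we have $T_n(\zeta)\to\zeta$ uniformly for $|\zeta|\le3$. By Koebe's distortion theorem, $(P_\mu(m^n\zeta)-1)/(m^nP_\mu'(0))\to\zeta$ there as well. Both limits are uniform in $\mu$. Hence $(P_n-1)/(m^nP'_\mu(0))$ extends to $|z|\le2$ and tends to the identity there, uniformly in $\mu$. For $n\ge n_0(\lambda)$, the function $P_n$ therefore maps $\D$ conformally onto a convex domain, and $\lambda^{\boxtimes n}\boxtimes\mu$ is unimodal.

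\Step{Proof of (b)} Suppose that $r:=|m|>\sqrt2-1$, which means that $2b^2>a^2$ in~\eqref{EQ_K}. On $(0,\pi)$ the function
$$
\frac{K''(s)}{K'(s)}=\cot s-\frac{2b\sin s}{a-b\cos s}
$$
goes from $+\infty$ to $-\infty$. At $s=\pi/2$ its derivative is $2b^2/a^2-1>0$. Let $\gamma$ be its value at this point. Then $K''-\gamma K'$ changes sign at least three times, so $K'-\gamma K$ is not unimodal.

For small $h>0$, let $q$ be the piecewise linear function on the circle consisting of a symmetric positive tent of area $\frac1{2h}-\frac\gamma2$ on $[-2h,0]$ and a symmetric negative tent of area $\frac1{2h}+\frac\gamma2$ on $[0,2h]$. It is unimodal, and $\int K(\theta-s)q(s)\,ds\to K'(\theta)-\gamma K(\theta)$ uniformly as $h\to0$. Fix $h$ so small that this integral is not unimodal. Let $\Phi$ be holomorphic in $\D$ with $\Phi(0)=0$ and $\Re\Phi=q+\mathrm{const}$ on $\T$. Since $q$ is Lipschitz, $\Phi$ is continuous on $\overline\D$.

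For small $\eps$, the equation $P_\mu=1+\eps\Phi$ defines a unimodal measure $\mu$ with $\sup|\eta_\mu|=O(\eps)$. By~\eqref{EQ_sub} and the Schwarz Lemma, $\omega_2=z\,\eta_\mu(\omega_1)/\omega_1=O(\eps)$. Hence $\omega_1=z\,\eta_\lambda(\omega_2)/\omega_2\to mz$, and
$$
(P_{\lambda\boxtimes\mu}-1)/\eps=\Phi\circ\omega_1\longrightarrow\Phi(mz)
$$
uniformly in $\D$. Since $\Re\Phi(me^{i\theta})$ is not unimodal, neither is $\lambda\boxtimes\mu$ for small $\eps$.

Finally, let $\eta_\lambda(z)=rz$ with $r=\sqrt2-1$. Then $P_{\lambda\boxtimes\mu}(z)=P_\mu(rz)$. Ruscheweyh and Salinas~\cite{RS} proved that if a univalent function in $\D$ has an image convex in a given direction, then the image of $|z|<\sqrt2-1$ is convex in the same direction. Thus $\lambda$ is freely strongly unimodal.
\end{proof}

\section{Convolutions on the line and the half-line}\label{S_line}
Convolution with a point mass is a translation on $\R$ and a dilation on $\R_+$, so point masses are freely strongly unimodal. There are no other examples.

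\begin{theorem}\label{TH_line}
For every non-degenerate measure $\lambda$ on $\R$ there is a compactly supported unimodal $\nu$ such that $\lambda\boxplus\nu$ is not unimodal. For every non-degenerate measure $\lambda$ on $\R_+$ there is a compactly supported log-unimodal $\nu$ such that $\lambda\boxtimes\nu$ is not log-unimodal.
\end{theorem}

\begin{proof}
For $h>0$ and $M>4$, let
$$
\phi_M:=\tfrac12\mathbf 1_{(-M,0)}+(1+h)\mathbf 1_{(0,1)}+\mathbf 1_{(1,M)},\qquad c_M:=(3M/2+h)^{-1}.
$$
Then $c_M\phi_M$ is a unimodal probability density. By reflection, both of its transforms extend holomorphically to the boxes
$$
Q_j:=\{\omega\colon|\Re\omega-x_j|<\rho,\ -\rho<\Im\omega<L\}\supset B_j ,
$$
where $L=\infty$ for $G$ and $L=3\pi/2$ for $G^*$.

We obtain condition (a) of Lemma~\ref{LM_tilt} by analytic continuation, using the following observation. Let $H$ be holomorphic in $Q_j$ with $\Re H'>0$, and let $\Im H>0$ at height $\pi$. Then $\Im H$ increases along vertical lines, and so
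\begin{equation}\label{EQ_conn}
\{\omega\in Q_j\colon\Im H(\omega)>0\}\quad\text{is connected.}
\end{equation}

\Step{The line} Let $\nu$ have density $c_M\phi_M$ and put $g:=G_\nu/c_M$. Then
$$
g'(x)=-\frac1{2(M+x)}-\frac{1+2h}{2x}+\frac h{x-1}-\frac1{M-x}\longrightarrow-\frac1{2x}
$$
uniformly on $[2,3]$ as $h\to0$ and $M\to\infty$. Since $\frac1{2\pi}\log\frac32<\log\frac32$, we can fix $h$ and $M$ so that $g'<0$ on $[2,3]$ and
\begin{equation}\label{EQ_choice}
\frac{|g(3)-g(2)|}\pi<\log\frac{g'(2)}{g'(3)} .
\end{equation}
Choose $\rho$ so small that $\Im g>0$ on the closure of each $Q_j$. Because $\nu$ has compact support, $F_\nu'$ is bounded on $Q_j$, and $F_\nu(Q_j)$ lies in a set $\Gamma=\{|\Re\zeta|\le A\Im\zeta,\ |\zeta|\ge1/A\}$.

Let $\tau_\eps$ be the free convolution of $\nu$ with the dilation of $\lambda$ by $\eps$. It suffices to show that $\tau_\eps$ is not unimodal for some $\eps$, since we can then dilate back. The dilated measure has the transform $\varphi_\eps(\zeta):=\eps\varphi_\lambda(\zeta/\eps)$. For small $\eps$ it is defined on $\Gamma$. By the Cauchy estimates in a larger cone, $\varphi_\eps(\zeta)/\zeta$ and $\varphi_\eps'(\zeta)$ tend to $0$ uniformly on $\Gamma$ as $\eps\to0$.

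Put $r_\eps:=-\varphi_\eps\circ F_\nu$. Then $r_\eps\to0$ on bounded parts of $Q_j$, and $r_\eps'\to0$ uniformly on $Q_j$. By the additivity of $\varphi$, the identity
$$
G_{\tau_\eps}(\omega-r_\eps(\omega))=c_M\,g(\omega)
$$
holds for large $\omega\in Q_j$. By~\eqref{EQ_conn}, it holds wherever $\Im(\omega-r_\eps(\omega))>0$. Thus conditions (a) and (b) of Lemma~\ref{LM_tilt} are satisfied as $\eps\to0$.

To check (c), write $r_\eps=\mathcal R_\eps\circ g$, where $\mathcal R_\eps(w):=-\varphi_\eps(-1/(c_Mw))$. For small $\eps$, the function $\mathcal R_\eps$ maps any given hyperbolic disk of $\HH$ holomorphically into $\HH$. We apply the Schwarz--Pick Lemma on larger and larger disks. Since $\log\Im w$ is $1$-Lipschitz for the hyperbolic distance $k_\HH$ with density $1/\Im w$, we obtain
$$
\limsup_{\eps\to0}\,\log\frac{\Im r_\eps(3)}{\Im r_\eps(2)}\le k_\HH\big(g(2),g(3)\big)\le\frac{|g(3)-g(2)|}\pi .
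$$
The last inequality holds because $\Im g(2)=\Im g(3)=\pi$. This bound does not depend on $\lambda$. Together with~\eqref{EQ_choice} it gives (c), and the lemma applies.

\Step{The half-line} Now let $\tilde\nu_M$ have density $c_M\phi_M$. We keep $h$ fixed and let $M\to\infty$. Write
$$
G^*_{\nu_M}=b_M+c_Mg_M,\qquad b_M:=G^*_{\nu_M}(i\pi)=\frac{c_M}2\int\phi_M(s)\tanh\frac s2\,ds\longrightarrow\frac16 .
$$
Then $g_M(i\pi)=0$ and $g_M'(z)=\frac12\int\coth\frac{s-z}2\,d\phi_M(s)$. Hence $g_M$ converges uniformly near the closure of each $Q_j$ to a function $g$ with
$$
g'(z)=-\frac34-\frac{1+2h}4\coth\frac z2+\frac h2\coth\frac{z-1}2 .
$$
Choose $h$ so small that $g'(2)<g'(3)<0$.

The function $R_\lambda$ is holomorphic near $1/6$. For large $M$ we can therefore define
$$
a_M:=-R_\lambda(b_M),\qquad r_M:=R_\lambda(b_M+c_Mg_M)-R_\lambda(b_M)=c_M\big(R_\lambda'(\tfrac16)\,g+o(1)\big).
$$
In particular, $r_M$ and $r_M'$ tend to $0$ uniformly on each $Q_j$. Formula~\eqref{EQ_strip} is the identity in condition (a) for $\Im\omega=\pi$. By~\eqref{EQ_conn} it extends to the required set. Condition (b) is clear. By~\eqref{EQ_Rprime}, $\Im r_M(x_j)>0$ for large $M$, and
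$$
\frac{\Im r_M(3)}{\Im r_M(2)}\longrightarrow1<\frac{g'(2)}{g'(3)} .
$$
Lemma~\ref{LM_tilt} shows that $\lambda\boxtimes\nu_M$ is not log-unimodal for large $M$.
\end{proof}

A measure on $\R_+$ is \textsl{multiplicatively symmetric} if it is invariant under $x\mapsto1/x$. By \cite[Theorem~4.2]{HUW}, convolution with $\sigma_t$ preserves the class of multiplicatively symmetric log-unimodal measures. Problem~4.3 of that paper asks whether the free convolution of any two measures of this class is log-unimodal. The answer is negative.

\begin{example}\label{EX_sym}
Let $\tilde\mu$ be uniform on $[-10,10]$. Integration shows that $G^*_\mu(z)=w$ is solved near $w=0$ by $z=i\pi+\log\big(\sinh(5-10w)/\sinh(5+10w)\big)$. By~\eqref{EQ_strip}, the corresponding inverse of $G^*_{\mu\boxtimes\mu}$ is
$$
Z(w)=i\pi+2\log\frac{\sinh(5-10w)}{\sinh(5+10w)}+\log\frac{1+2w}{1-2w}.
$$
Let $\kappa:=\coth5$. For $0\le v<\pi/20$ we have $Z(iv)=iY(v)$, where
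$$
Y(v)=\pi-4\arctan(\kappa\tan10v)+2\arctan2v .
$$
Here $Y'\le4-40/\kappa<0$ and $Y(\pi/60)>0$, while $Y$ is negative near $\pi/20$. So $Y$ has exactly one zero $v_0$, and $\pi/60<v_0<\pi/20$. At this point
$$
Y''(v_0)\le400\,\kappa(\kappa^2-1)-\frac{32v_0}{(1+4v_0^2)^2}<0.1-1<0 .
$$

The identity $G^*_{\mu\boxtimes\mu}(Z(w))=w$ continues along the segment $[0,iv_0)$, and $Z'(iv_0)\ne0$. Near $iv_0$, the curve $\Im Z=0$ is thus a graph $w=u+iv(u)$, and the density of $\mu\boxtimes\mu$ in logarithmic scale equals $v(u)/\pi$ at the point $Z(u+iv(u))$. The function $\Im Z$ is harmonic and even in $u$. Hence $v'(0)=0$ and $v''(0)=Y''(v_0)/Y'(v_0)>0$. The density has a strict local minimum at $0$, so $\mu\boxtimes\mu$ is not log-unimodal.
\end{example}

Theorem~4.4 of~\cite{HUW} states that $\sigma_t\boxtimes\nu$ is log-unimodal for large $t$ if $\nu$ is supported on $[\alpha,\beta]$ with $\beta^4<2\alpha^3\beta+3\alpha^4$; this forces $\beta/\alpha<1.58$. Problem~4.7 there asks whether the restriction can be dropped. It cannot, and we find the exact bound.

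\begin{proposition}\label{PR_eventual}
Let $0<\alpha<\beta$. If $\beta/\alpha<7+4\sqrt3$ and $\nu$ is supported on $[\alpha,\beta]$, then $\sigma_t\boxtimes\nu$ is log-unimodal for all large $t$. If $\beta/\alpha\ge7+4\sqrt3$ and $\nu=\frac12(\delta_\alpha+\delta_\beta)$, then it fails to be log-unimodal for all large~$t$.
\end{proposition}
\begin{proof}
By~\cite[Lemma~4.1]{HUW}, $\sigma_t\boxtimes\nu$ is log-unimodal if and only if, for every $y\in(0,\pi)$, the equation
\begin{equation}\label{EQ_Theta}
\frac{\sin y}{2y}\,V_y(x)=\frac1t,\qquad V_y(x):=\int\frac{d\tilde\nu(s)}{\cosh(x-s)-\cos y},
\end{equation}
has at most two real solutions $x$. The measure $\tilde\nu$ lives on an interval $I$ of length $\ell:=\log(\beta/\alpha)$. On either side of $I$, the function $V_y$ is strictly monotone and tends to $0$.

\Step{Short intervals} Let $e^\ell<7+4\sqrt3$, that is, $\tanh^2(\ell/4)<1/3$. Fix $x\in I$ and put $T:=\tanh\frac{x-s}2$. Let $E$ denote the mean with respect to the probability measure proportional to $d\tilde\nu(s)/(\cosh(x-s)+1)$. Then
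$$
V_\pi'=-V_\pi\,E[T],\qquad V_\pi''=\tfrac12V_\pi\,\big(3E[T^2]-1\big).
$$
The range of $T$ is an interval $[-T_1,T_2]$ with $T_1,T_2\ge0$. By the concavity of $\tanh$ on $[0,\infty)$, we have $T_1T_2\le\tanh^2(\ell/4)$. If $E[T]=0$, then $E[(T+T_1)(T_2-T)]\ge0$ gives $E[T^2]\le T_1T_2<1/3$. So $V_\pi''<0$ at every critical point of $V_\pi$.

By compactness, the same holds for $V_y$ with $y$ in some interval $[y_0,\pi]$. For these $y$ there is only one critical point, and \eqref{EQ_Theta} has at most two solutions. For $y\le y_0$, the left-hand side of~\eqref{EQ_Theta} is at least $\sin y_0/(2y_0(1+\cosh\ell))$ on $I$. For large $t$ there is then one solution on each side of $I$ and none in $I$.

\Step{Long intervals} In the second case, $C:=\cosh(\ell/2)\ge2$. At the midpoint of $I$ we have $V_y'=0$ and
$$
V_y''=\frac{C^2+C\cos y-2}{(C-\cos y)^3}>0,\qquad0<y<\pi .
$$
If $t>2(C-1)$, we can choose $y$ so that the midpoint solves~\eqref{EQ_Theta}. It is a strict local minimum of $V_y$, so there is a further solution on each side of it.
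\end{proof}

\section{Concluding remarks and open questions}\label{S_further}
Theorem~\ref{TH_line} describes the freely strongly unimodal measures on $\R$ and $\R_+$ completely. On $\T$ we have not obtained such a description. By Proposition~\ref{PR_general}, the class is large, but the means of its non-degenerate members stay away from the unit circle.

\begin{problem}
Characterize the freely strongly unimodal measures on $\T$ in terms of $P_\lambda$ or $\Sigma_\lambda$.
\end{problem}

Example~\ref{EX_small} places a small amount of mass in the gap of the support of $\lambda_t$, and Theorem~\ref{TH_circle} shows that for $\lambda_t$ the gap is the only obstruction.

\begin{problem}
Does every non-degenerate freely strongly unimodal measure on $\T$ have full support?
\end{problem}

The computation in Example~\ref{EX_sym} depends on the support being long in logarithmic scale.

\begin{problem}
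For which $a>0$ is $\mu\boxtimes\nu$ log-unimodal whenever $\mu$ and $\nu$ are multiplicatively symmetric, log-unimodal and supported on $[e^{-a},e^a]$?
\end{problem}

\end{document}
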